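\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mle}{\hat{\theta}_T}
\newcommand{\cE}{\mathscr{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Hawkes clusters and a short proof of the Edgeworth expansion for the maximum likelihood estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Goda's second-order Edgeworth expansion for the maximum likelihood estimator of the one-dimensional exponential Hawkes process. It rests on the independence of the Hawkes clusters and on Taylor's formula, and it improves the remainder from $o(T^{-1/2})$ to $O(T^{-1}(\log T)^4)$.
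\end{abstract}

\section{Introduction}

The self-exciting point process of Hawkes \cite{Hawkes} is a standard model for events that trigger further events, such as earthquakes, infections and orders in a financial market.

Its parameter is usually estimated by the maximum likelihood estimator (MLE) $\mle$, computed from an observation on $[0,T]$. Asymptotic normality of the MLE goes back to \cite{Ogata}. For exponential kernels, \cite{ClinetYoshida} proved the convergence of all moments and \cite{ClinetPotiron} expanded the bias. Goda \cite[Theorem 4.6]{Goda} obtained the first correction to the normal approximation. He showed that, for an explicit signed density $q_{T,3}$,
\begin{equation}\label{intro}
E\Big[f\big(\sqrt T(\mle-\theta_0)\big)\Big]=\int f(z)\,q_{T,3}(z)\,dz+o(T^{-1/2})
\end{equation}
whenever $f$ has sufficiently many derivatives of polynomial growth.

The proof in \cite{Goda}, the only one known to us, is long. It establishes the Markov property, the invariant law and the geometric ergodicity of a three-dimensional process, and deduces a mixing property. It then adapts the Fourier method of \cite{GotzeHipp,Yoshida}, with truncation, smoothing and a regularized covariance, and applies the transformation theory of \cite{SakamotoYoshida}. The moment bounds for the MLE and the non-degeneracy of the Fisher information are imported from \cite{ClinetYoshida}.

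In this paper, we prove (\ref{intro}) without any of these tools, for $f$ of class $C^6$ and with the remainder $O(T^{-1}(\log T)^4)$. The argument has three steps.

First, the Hawkes process is a sum of independent clusters \cite{HawkesOakes}. If we discard the clusters that started more than $m$ units of time ago, the current increment of the log-likelihood changes by $O(e^{-\delta m})$, and the increments become $m$-dependent. Clusters have been used to decouple Hawkes processes before, for tail estimates in \cite{ReynaudRoy} and for mixing rates in \cite{CheyssonLang}.

Second, for an $m$-dependent sum $W$, a short induction expands $E[W\psi(W)]$, and Gaussian interpolation turns this into an Edgeworth expansion. This is a form of Stein's method. Such cumulant identities are due to \cite{Barbour}, and were developed under local dependence in \cite{RinottRotar,Fang,LiuAustern}; see \cite{JirakWuZhao} for related expansions for Bernoulli shifts. We prove the multivariate version that we need. The induction does not keep track of the coefficients, which are read off afterwards from polynomials.

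Third, the immigrants without children form a Poisson process independent of all other points. This gives a quadratic lower bound for the Kullback--Leibler divergence on the whole parameter set. The non-degeneracy of the information and all moment bounds for the MLE follow at once. The usual stochastic expansion of the MLE \cite{BhattacharyaGhosh,SakamotoYoshida} then holds in every $L^q$, and can be substituted directly into $f$.

Besides the cluster representation, we use only textbook facts: the Marcinkiewicz--Zygmund inequality, the marking of Poisson processes, and the mean and variance of integrals against a compensated point process.

\medskip
Section 2 states the expansions for sums of almost local variables and for an abstract MLE. Section 3 shows that the Hawkes log-likelihood fits this framework, and Section 4 contains the main theorem. Goda's statement also lists the sufficient conditions through which his proof passes, mixing among them. We do not need them, but we derive them too, so that his whole statement is recovered. The proofs are collected in the Appendix.

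\section{Asymptotic expansion}

Throughout, $T\ge2$ and $n=\lceil T\rceil$. For fixed $L_1,L_2>0$, we write $\cE(\Gamma)=\cE(\Gamma,L_1,L_2)$ for the class of $C^\Gamma$ functions whose derivatives of orders $0,\dots,\Gamma$ are bounded by $L_2(1+|x|)^{L_1}$. For an index sequence $A=a_1\dots a_k$, possibly empty, put $|A|=k$ and $\partial_A=\partial_{a_1}\cdots\partial_{a_k}$. Repeated coordinate indices are summed.

The letters $C$ and $\delta$ denote positive constants that may change from line to line. They may depend on the model, on $L_1,L_2$, on the order of a derivative and on the exponent $q$ of the norm $\|\cdot\|_q$ of $L^q(P)$. They never depend on $T$, on time indices, on $m$, on $\theta$ or on the individual test function. We write $X=O_*(s)$ if $\|X\|_q\le Cs$ for every $q\ge2$. By H\"older's inequality, such bounds can be multiplied.

\subsection{Asymptotic expansion under local approximation}\label{s21}

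Let $\eta_1,\eta_2,\dots$ be independent random elements, and let $Y_1,\dots,Y_n$ be random vectors in $\R^d$, which may depend on $T$. We assume the following.

\begin{description}
\item[{[D]}] For $i\le n$ and each integer $m\ge0$, there is a function $Y_{i,m}$ of $(\eta_j)_{i-m<j\le i}$, constant if $m=0$, such that for every $q\ge2$
\[
\|Y_i\|_q\le C,\qquad \|Y_i-Y_{i,m}\|_q\le Ce^{-\delta m}.
\]
\end{description}
Put
\[
S=T^{-1/2}\sum_{i\le n}(Y_i-E[Y_i]),\qquad S^{[m]}=T^{-1/2}\sum_{i\le n}(Y_{i,m}-E[Y_{i,m}]).
\]
The first lemma is a standard estimate; compare \cite{Wu}.

\begin{lemma}\label{moment}
Under {\rm[D]}, $\|S-S^{[m]}\|_q\le Ce^{-\delta m}$ for all $q\ge2$ and $m\ge0$. In particular, since $S^{[0]}=0$, both $S$ and $S^{[m]}$ are $O_*(1)$.
\end{lemma}

Let $\Sigma^{ab}=E[S^aS^b]$, $\kappa^{abc}=E[S^aS^bS^c]$ and $r_T=T^{-1/2}(\log T)^2$.

\begin{lemma}\label{stein}
Under {\rm[D]},
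\begin{align}
E[S^a\psi(S)]&=\Sigma^{ab}E[\partial_b\psi(S)]+O(r_T), &&\psi\in\cE(2),\label{st1}\\
E[S^a\psi(S)]&=\Sigma^{ab}E[\partial_b\psi(S)]+\tfrac12\kappa^{abc}E[\partial_{bc}\psi(S)]+O(r_T^2), &&\psi\in\cE(3).\label{st2}
\end{align}
\end{lemma}

\begin{theorem}\label{edge}
Assume {\rm[D]} and let $G\sim N(0,\Sigma)$, where $\Sigma$ may be singular. Then
\begin{align}
E[F(S)]&=E[F(G)]+O(r_T), &&F\in\cE(3),\label{e1}\\
E[F(S)]&=E[F(G)]+\tfrac16\kappa^{abc}E[\partial_{abc}F(G)]+O(r_T^2), &&F\in\cE(6).\label{e2}
\end{align}
\end{theorem}

\subsection{Asymptotic expansion for the MLE}\label{s22}

Let $K\subset\R^p$ be a compact box, $\Theta\subset K$ an open set, and $\theta_0\in\Theta$. Let $l_T$ be a random function that is smooth near $K$, and let $\mle$ be any measurable maximizer of $l_T$ over the closure $\bar\Theta$. A maximizer over $\Theta$, when there is one, is also a maximizer over $\bar\Theta$. Write
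\[
l_A(\theta)=\partial_Al_T(\theta),\qquad \nu_A(\theta)=T^{-1}E[l_A(\theta)],\qquad g_T=(g_{ab})=(-\nu_{ab}(\theta_0)),
\]
and $\nu(\theta)=T^{-1}E[l_T(\theta)]$. Our conditions are the following.

\begin{description}
\item[{[M1]}] For every $A$, including the empty one, $l_A(\theta)$ is a sum $\sum_{i\le n}Y_i$ that satisfies [D] uniformly in $\theta\in K$. The sequence $(\eta_j)$ is the same for all $A$.
\item[{[M2]}] $\nu(\theta_0)-\nu(\theta)\ge\delta|\theta-\theta_0|^2$ for all $\theta\in K$.
\item[{[M3]}] $\Var[T^{-1/2}\partial_\theta l_T(\theta_0)]=g_T$.
\end{description}

\begin{proposition}\label{mlemoment}
Assume {\rm[M1]} and {\rm[M2]}. Then for every $A$
\begin{equation}\label{unif}
\partial_a\nu_A=\nu_{Aa},\qquad \sup_K|\nu_A|\le C,\qquad \sup_K|l_A-T\nu_A|=O_*(T^{1/2}).
\end{equation}
Moreover, $\nu_a(\theta_0)=0$, $g_T\ge\delta I$ and $\sqrt T(\mle-\theta_0)=O_*(1)$.
\end{proposition}

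We can therefore put $g_T^{-1}=(g^{ab})$. In the notation of \cite{Goda}, with $l_A$ and $\nu_A$ evaluated at $\theta_0$, let
\begin{gather*}
Z^a=T^{-1/2}g^{ac}l_c,\qquad Z^a_b=T^{-1/2}g^{ac}(l_{cb}-T\nu_{cb}),\qquad \nu^a_{bc}=g^{aa'}\nu_{a'bc},\\
\tilde\kappa_T^{abc}=T^{1/2}E[Z^aZ^bZ^c],\qquad V^a_{bc}=\Cov[Z^a_b,Z^{c'}]\,g_{c'c},\qquad \mu^a_{bc}=\tfrac12\big(V^a_{bc}+V^a_{cb}+\nu^a_{bc}\big).
\end{gather*}
Let $\phi$ be the density of $N(0,g_T^{-1})$, let $h_A=(-1)^{|A|}\partial_A\phi/\phi$ be its Hermite polynomials, and define
\begin{equation}\label{q}
q_{T,3}=\phi+\frac1{\sqrt T}\Big\{\Big(\tfrac16\tilde\kappa_T^{abc}+\mu^a_{b'c'}g^{b'b}g^{c'c}\Big)h_{abc}+\mu^a_{bc}g^{bc}h_a\Big\}\phi .
\end{equation}

\begin{theorem}\label{mleedge}
Under {\rm[M1]--[M3]}, uniformly in $f\in\cE(6)$,
\[
E\Big[f\big(\sqrt T(\mle-\theta_0)\big)\Big]=\int f(z)\,q_{T,3}(z)\,dz+O(r_T^2).
\]
\end{theorem}

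\section{Exponential Hawkes process}\label{s3}

\subsection{Definition and cluster representation}

For $\theta=(\mu,\alpha,\beta)$ and a locally finite counting measure $\omega$ on $(0,\infty)$, put
\[
\lambda_t(\theta;\omega)=\mu+\int_{(0,t)}\alpha e^{-\beta(t-s)}\,\omega(ds).
\]
Let $\Theta$ be a relatively compact open subset of $(0,\infty)^3$, and let $\theta_0=(\mu_0,\alpha_0,\beta_0)\in\Theta$ satisfy $\rho=\alpha_0/\beta_0<1$. The Hawkes process $N$ is the point process on $(0,\infty)$ with intensity $\lambda_t=\lambda_t(\theta_0;N)$. Writing $\lambda_t(\theta)=\lambda_t(\theta;N)$, its log-likelihood is
\[
l_T(\theta)=\int_{(0,T]}\log\lambda_t(\theta)\,N(dt)-\int_0^T\lambda_t(\theta)\,dt.
\]
We fix a compact box $K$ with $\Theta\subset K\subset(0,\infty)^3$, and a number $\beta_*>0$ smaller than every value of $\beta$ in $K$.

By \cite{HawkesOakes}, $N$ can be constructed as follows. Immigrants arrive according to a Poisson process of rate $\mu_0$ on $(0,\infty)$. Independently, every point has a Poisson number of children with mean $\rho$, born after independent exponential delays of rate $\beta_0$. Then $N$ counts the immigrants and all their descendants. Indeed, the total rate of new points at time $t$ is $\lambda_t$, and the intensity determines the law.

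An immigrant together with its descendants is a \emph{cluster}. Let $\eta_j$ be the sum of the clusters whose immigrants arrive in $(j-1,j]$. Then $N=\sum_{j\ge1}\eta_j$, and the $\eta_j$ are independent and, up to translation, identically distributed. Put
\[
R_i(\omega)=\int_{(0,i]}e^{-\beta_*(i-s)}\,\omega(ds).
\]

\begin{lemma}\label{cluster}
For every $q\ge2$, there is $\delta>0$ such that for all $j\le i$
\[
\Big\|\int e^{\delta(s-j)}\eta_j(ds)\Big\|_q\le C,\qquad \|R_i(\eta_j)\|_q\le Ce^{-\delta(i-j)}.
\]
In particular, $R_i(N)=O_*(1)$.
\end{lemma}

\subsection{Properties of the log-likelihood}

For an interval $J\subset(i-1,i]$ and an index sequence $A$, let
\[
y_J(\omega)=\int_J\partial_A\log\lambda_t(\theta;\omega)\,\omega(dt)-\int_J\partial_A\lambda_t(\theta;\omega)\,dt,
\qquad N^{i,m}=\sum_{i-m<j\le i}\eta_j ,
\]
where $\eta_j=0$ for $j\le0$.

\begin{proposition}\label{local}
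Uniformly in $J$ and $\theta\in K$, we have $y_J(N)=O_*(1)$ and
\[
\|y_J(N)-y_J(N^{i,m})\|_q\le Ce^{-\delta m}\qquad(q\ge2,\ m\ge0).
\]
Thus {\rm[M1]} holds, with $Y_i=y_J(N)$ and $Y_{i,m}=y_J(N^{i,m})$ for $J=(i-1,\min(i,T)]$.
\end{proposition}

\begin{proposition}\label{KL}
The Hawkes log-likelihood satisfies {\rm[M2]} and {\rm[M3]}.
\end{proposition}

\section{Edgeworth expansion for the Hawkes MLE}\label{s4}

Propositions \ref{local} and \ref{KL} verify the hypotheses of Theorem \ref{mleedge}. This proves our main theorem.

\begin{theorem}\label{main}
Let $\mle$ be the MLE of the exponential Hawkes process, and let $L_1,L_2>0$. There is a constant $C$ such that for all $T\ge2$ and all $f\in\cE(6,L_1,L_2)$,
\[
\left|E\Big[f\big(\sqrt T(\mle-\theta_0)\big)\Big]-\int_{\R^3}f(z)\,q_{T,3}(z)\,dz\right|\le C\,\frac{(\log T)^4}{T},
\]
where $q_{T,3}$ is given by {\rm(\ref{q})}.
\end{theorem}

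\begin{remark}
{\rm This contains the expansion of \cite[Theorem 4.6]{Goda}, with $\Gamma=6$. Two conventions should be made explicit. Relative compactness of $\Theta$ is understood in $(0,\infty)^3$, as the uniform moment bounds in \cite{Goda} also require. The cumulant $\tilde\kappa_T$ is normalized as in Sections 2.2 and 6.2 of \cite{Goda}; a factor $T^{-1/2}$ is missing from its description in Theorem 4.6 there.}
\end{remark}

It remains to recover the auxiliary assertions of Goda's theorem. Put
\[
w(v)=\alpha_0e^{-\beta_0v}(1,v,v^2)^\top,\qquad X_t=\int_{(0,t)}w(t-s)\,N(ds),
\]
and let $\mathscr B_{[s,t]}$ be the completion of $\bigcap_{\epsilon>0}\sigma(X_u:s\le u\le t+\epsilon)$. His conditions are as follows.

\begin{description}
\item[{[A1]}] $|\Cov[F_1,F_2]|\le Ce^{-\delta(t-s)}$ whenever $s\le t$, $|F_1|,|F_2|\le1$, $F_1$ is $\mathscr B_{[0,s]}$-measurable and $F_2$ is $\mathscr B_{[t,\infty)}$-measurable.
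\item[{[A2]}] As a process indexed by the observation time, $(l_a(\theta_0),\,l_{ab}(\theta_0)-E[l_{ab}(\theta_0)])_{a,b}$ starts at $0$ and is centered. Its increments over intervals of bounded length are $O_*(1)$.
\item[{[A3]}] $g_T$ converges to a non-singular matrix.
\item[{[B0]}] $l_T$ is $C^4$, $\nu_a(\theta_0)=0$, $\partial_c\nu_{ab}=\nu_{abc}$, and [M3] holds.
\item[{[B1]}] $\|T^{-1/2}l_a(\theta_0)\|_{q_1}\le C$.
\item[{[B2]}] $\|T^{\gamma/2}(T^{-1}l_A(\theta)-\nu_A(\theta))\|_{q_2}\le C$ for $|A|=2,3$ and $\theta\in\Theta$.
\item[{[B3]}] The matrices $\int_0^1(\nu_{ab})(\theta_1+s(\theta_2-\theta_1))\,ds$ have uniformly bounded inverses for $\theta_1,\theta_2$ in a fixed neighborhood of $\theta_0$.
\item[{[B4]}] $\|\sup_\Theta|T^{-1}l_A|\|_{q_3}\le C$ for $|A|=4$.
\item[{[C1]}] $\sqrt T(\mle-\theta_0)=O_*(1)$.
\end{description}
The exponents must satisfy, for some $L>1$,
\begin{equation}\label{restriction}
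q_1>3L,\quad q_2>\max\Big(3,\frac{3q_1L}{q_1-3L}\Big),\quad q_3>\frac{q_1L}{q_1-3L},\quad
\frac23+\max\Big(\frac L{q_2},\frac L{3q_3}\Big)<\gamma<1-\frac L{q_1}.
\end{equation}
As everywhere, the bounds are for $T\ge2$. (Small $T$ has to be excluded, since [B1] fails as $T\downarrow0$ when $q_1>2$.)

\begin{proposition}\label{conditions}
All these conditions hold, with $L=2$, $\gamma=5/6$ and $q_1=q_2=q_3=18$.
\end{proposition}

\section{Appendix}

Subsections \ref{p21}--\ref{p3} contain the whole proof of Theorem \ref{main}. Subsection \ref{p4} concerns only Proposition \ref{conditions}.

\subsection{Proofs of Subsection \ref{s21}}\label{p21}

Subtracting the means, we may assume that $Y_i$ and $Y_{i,m}$ are centered.

\begin{proof}[{\bf Proof of Lemma \ref{moment}}]
For $m\ge1$, the differences $Y_{i,m}-Y_{i,m-1}$ are centered and have $L^q$ norm at most $Ce^{-\delta m}$. They are independent as $i$ runs through a residue class modulo $m$. For independent centered variables, the Marcinkiewicz--Zygmund inequality gives $\|\sum_i\xi_i\|_q\le C(\sum_i\|\xi_i\|_q^2)^{1/2}$. Applying it to each of the $m$ classes, we get
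\[
\|S^{[m]}-S^{[m-1]}\|_q\le Cme^{-\delta m}.
\]
Since $S^{[m]}\to S$ in $L^q$ for fixed $T$, summing the tail of this series proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{stein}}]
By Lemma \ref{moment}, we can choose $1\le m\le C\log T$ such that $W=S^{[m]}$ satisfies $\|S-W\|_2\le T^{-1}$. Replacing $S$ by $W$ changes every expectation in (\ref{st1}) and (\ref{st2}), including $\Sigma$ and $\kappa$, by $O(T^{-1})$. This follows from the mean value theorem and the Cauchy--Schwarz inequality. It is thus enough to treat $W=\sum_{i\le n}\xi_i$, where $\xi_i=T^{-1/2}Y_{i,m}$.

Fix $i$, and put $\epsilon=mT^{-1/2}$, which is bounded. We prove the following by induction on $r\ge0$.

\smallskip\noindent
\emph{Claim. Let $k\ge0$, and let $\zeta=O_*(s)$ be a real function of $(\xi_j)_{|j-i|\le km}$. There is a differential operator $D$ of order at most $r$, with constant non-random coefficients, such that
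\[
E[\zeta\psi(W)]=E[D\psi(W)]+O(s\epsilon^{r+1})\qquad\text{for all }\psi\in\cE(r+1).
\]
The remainder vanishes if $\psi$ is a polynomial of degree at most $r$. The implied constant may depend on $k$ and $r$.}

\smallskip
Put $\bar\zeta=\zeta-E[\zeta]$ and $U=\sum_{|j-i|\le(k+1)m}\xi_j=O_*(\epsilon)$. Since $W-U$ is independent of $\zeta$, we have $E[\bar\zeta\psi(W-U)]=0$. Expanding $\psi(W-U)$ around $W$ turns this into
\[
E[\zeta\psi(W)]=E[\zeta]\,E[\psi(W)]-\sum_{1\le|A|\le r}\frac{(-1)^{|A|}}{|A|!}E\big[\bar\zeta\,U^A\,\partial_A\psi(W)\big]+O(s\epsilon^{r+1}),
\]
where $U^A=\prod_{a\in A}U^a$, with multiplicity. There is no remainder for polynomials of degree at most $r$. If $r=0$, the sum is empty and we are done. Otherwise, $\bar\zeta U^A=O_*(s\epsilon^{|A|})$ is a function of $(\xi_j)_{|j-i|\le(k+1)m}$. The induction hypothesis of order $r-|A|$, applied to this variable and to $\partial_A\psi$, proves the claim.

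Now take $\zeta=\xi_i^a=O_*(T^{-1/2})$ and sum over $i$. We obtain an operator $D$ of order at most $r$ with
\[
E[W^a\psi(W)]=E[D\psi(W)]+O(T^{1/2}\epsilon^{r+1}),
\]
and again there is no remainder for polynomials of degree at most $r$. Since $E[W]=0$, testing with $\psi=1$, $x^b$ and $x^bx^c$ shows that
\[
D=E[W^aW^b]\,\partial_b\quad(r=1),\qquad D=E[W^aW^b]\,\partial_b+\tfrac12E[W^aW^bW^c]\,\partial_{bc}\quad(r=2).
\]
The corresponding remainders are $O(m^2T^{-1/2})=O(r_T)$ and $O(m^3T^{-1})=O(r_T^2)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{edge}}]
Take $G$ independent of $S$, and put $S_t=tS+\sqrt{1-t^2}\,G$ for $0\le t\le1$. Gaussian integration by parts gives, for $t<1$,
\begin{equation}\label{interp}
\frac d{dt}E[F(S_t)]=E[S^a\partial_aF(S_t)]-t\,\Sigma^{ab}E[\partial_{ab}F(S_t)].
\end{equation}
We apply Lemma \ref{stein} to $\psi(x)=E[\partial_aF(tx+\sqrt{1-t^2}\,G)]$. Since $\Sigma$ is bounded, the growth bounds on $\psi$ are uniform in $t$ and $T$.

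If $F\in\cE(3)$, then (\ref{st1}) shows that (\ref{interp}) is $O(r_T)$. Hence
\begin{equation}\label{first}
E[F(S_t)]=E[F(G)]+O(r_T)\qquad\text{uniformly in }t\in[0,1],
\end{equation}
which contains (\ref{e1}). If $F\in\cE(6)$, then (\ref{st2}) shows that (\ref{interp}) equals
\[
\tfrac12t^2\kappa^{abc}E[\partial_{abc}F(S_t)]+O(r_T^2).
\]
Here $\kappa^{abc}=O(r_T)$, by (\ref{st1}) with $\psi=x^bx^c$. So (\ref{first}), applied to $\partial_{abc}F$, allows us to replace $S_t$ by $G$. Integration over $t$ gives (\ref{e2}).
\end{proof}

\subsection{Proofs of Subsection \ref{s22}}\label{p22}

\begin{proof}[{\bf Proof of Proposition \ref{mlemoment}}]
On an interval $J$, a smooth function satisfies $\sup_J|v|\le|J|^{-1}\int_J|v|+\int_J|v'|$. Using this in each variable and then Minkowski's inequality, we get for a random smooth function $v$
\[
\Big\|\sup_K|v|\Big\|_q\le C\sum_{|B|\le p}\ \sup_{\theta\in K}\|\partial_Bv(\theta)\|_q .
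\]
By [M1], the choice $v=l_A$ gives $\sup_K|l_A|=O_*(T)$. This bounds $\nu_A$ and justifies differentiation under the expectation. The choice $v=l_A-T\nu_A$ and Lemma \ref{moment} then give the rest of (\ref{unif}).

Condition [M2] at the interior point $\theta_0$ yields $\nu_a(\theta_0)=0$ and $g_T\ge\delta I$. Finally, let $M=l_T-T\nu$. Since $l_T(\mle)\ge l_T(\theta_0)$,
\[
\delta T|\mle-\theta_0|^2\le T\nu(\theta_0)-T\nu(\mle)\le M(\mle)-M(\theta_0)\le|\mle-\theta_0|\,\sup_K|\partial_\theta M|.
\]
The supremum is $O_*(T^{1/2})$ by (\ref{unif}), so $\sqrt T(\mle-\theta_0)=O_*(1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{mleedge}}]
Put $u=\sqrt T(\mle-\theta_0)$. The score $l_a(\mle)$ vanishes unless $\mle\in\partial\Theta$, and in that case $|u|\ge\delta\sqrt T$. Hence
\[
T^{-1/2}|l_a(\mle)|\le CT^{-1/2}\sup_K|l_a|\cdot\big(T^{-1/2}|u|\big)^3=O_*(T^{-1}).
\]
Expand $T^{-1/2}l_a(\mle)$ around $\theta_0$ to second order, use (\ref{unif}) for $|A|=3,4$, and multiply by $g_T^{-1}$. This gives
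\[
u^a=Z^a+T^{-1/2}\big(Z^a_bu^b+\tfrac12\nu^a_{bc}u^bu^c\big)+O_*(T^{-1}).
\]
In particular, $u=Z+O_*(T^{-1/2})$ with $Z=(Z^a)$, so $u$ may be replaced by $Z$ inside the bracket. Taylor's formula for $f$ now yields
\begin{equation}\label{delta}
E[f(u)]=E[f(Z)]+T^{-1/2}E\Big[\partial_af(Z)\big(Z^a_bZ^b+\tfrac12\nu^a_{bc}Z^bZ^c\big)\Big]+O(T^{-1}).
\end{equation}

By [M1] and Proposition \ref{mlemoment}, the vector $(Z^a,Z^a_b)_{a,b}$ is a sum $S$ as in Subsection \ref{s21}. Let $(G^a,G^a_b)_{a,b}$ be centered Gaussian with the same covariance, and put $G=(G^a)$. By [M3], $G\sim N(0,g_T^{-1})$, and therefore $E[G^a_b\mid G]=V^a_{bc}G^c$. Apply (\ref{e2}) to the first expectation on the right of (\ref{delta}), and (\ref{e1}) to the second. We obtain
\[
E[f(u)]=E[f(G)]+T^{-1/2}\Big\{\tfrac16\tilde\kappa_T^{abc}E[\partial_{abc}f(G)]+\mu^a_{bc}E[G^bG^c\partial_af(G)]\Big\}+O(r_T^2).
\]
Two Gaussian integrations by parts give
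\[
E[G^bG^c\partial_af(G)]=g^{bc}E[\partial_af(G)]+g^{bb'}g^{cc'}E[\partial_{ab'c'}f(G)].
\]
Since $E[\partial_Af(G)]=\int fh_A\phi$, the main term is $\int fq_{T,3}$.
\end{proof}

\subsection{Proofs of Section \ref{s3}}\label{p3}

\begin{proof}[{\bf Proof of Lemma \ref{cluster}}]
Let $\tau$ be the size of a cluster. If $\tau>k$, then the first $k$ points in a breadth-first exploration have at least $k$ children in total. Chernoff's bound gives
\[
P[\tau>k]\le P[\mathrm{Poisson}(k\rho)\ge k]\le(\rho e^{1-\rho})^k,\qquad \rho e^{1-\rho}<1.
\]
Given $\tau$, the duration $\ell$ of the cluster is at most the sum of its $\tau-1$ independent exponential delays. So, for small $\delta\le\beta_*$,
\[
E\big[(\tau e^{\delta\ell})^q\big]\le E\big[\tau^q(1-q\delta/\beta_0)^{-\tau}\big]<\infty.
\]
The integral $\int e^{\delta(s-j)}\eta_j(ds)$ is at most a sum of a Poisson$(\mu_0)$ number of independent copies of $\tau e^{\delta\ell}$. This proves the first bound. The second follows from $e^{-\beta_*(i-s)}\le e^{-\delta(i-j)}e^{\delta(s-j)}$ for $s\le i$. Finally, $R_i(N)=\sum_{j\le i}R_i(\eta_j)$.
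\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{local}}]
On $K$, every $\theta$-derivative of $\alpha e^{-\beta v}$, including that of order zero, is bounded by $Ce^{-\beta_*v}$. Thus, for $t\in(i-1,i]$, counting measures $\omega'\le\omega$ and any index sequence $B$,
\begin{equation}\label{env}
|\partial_B\lambda_t(\theta;\omega)|\le C(1+R_i(\omega)),\qquad
|\partial_B\lambda_t(\theta;\omega)-\partial_B\lambda_t(\theta;\omega')|\le CR_i(\omega-\omega').
\end{equation}
Also $\omega(J)\le CR_i(\omega)$ and $(\omega-\omega')(J)\le CR_i(\omega-\omega')$. The intensity is bounded below on $K$. Hence $\log\lambda$ is a Lipschitz function of $\lambda$, and each of its derivatives is a polynomial in the bounded quantity $1/\lambda$ and in the $\partial_B\lambda$. Comparing first the integrands and then the measures in $y_J$, we get the deterministic bound
\[
|y_J(\omega)-y_J(\omega')|\le C(1+R_i(\omega))^{|A|+1}R_i(\omega-\omega').
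\]
Take $\omega=N$ and $\omega'=N^{i,m}$. Then $R_i(N-N^{i,m})=\sum_{j\le i-m}R_i(\eta_j)$, so Lemma \ref{cluster} and H\"older's inequality give the required estimate. The case $m=0$ and $|y_J(0)|\le C$ give $y_J(N)=O_*(1)$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{KL}}]
Put $\Xi_t=1+R_{\lceil t\rceil}(N)=O_*(1)$. By (\ref{env}), all the predictable integrands below are bounded by constant multiples of powers of $\Xi_t$. Since
\[
l_a(\theta_0)=\int_{(0,T]}\frac{\partial_a\lambda_t}{\lambda_t}\,\big(N(dt)-\lambda_t\,dt\big),
\]
both $E[l_a(\theta_0)l_b(\theta_0)]$ and $-E[l_{ab}(\theta_0)]$ equal $\int_0^TE[\partial_a\lambda_t\,\partial_b\lambda_t/\lambda_t]\,dt$. This is [M3].

For [M2], put $\Delta_t=\lambda_t(\theta)-\lambda_t$. We use the inequality $x-y-y\log(x/y)\ge(\sqrt x-\sqrt y)^2$ and then (\ref{env}):
\begin{equation}\label{hell}
T\big(\nu(\theta_0)-\nu(\theta)\big)=\int_0^TE\Big[\Delta_t-\lambda_t\log\frac{\lambda_t(\theta)}{\lambda_t}\Big]dt\ge\delta\int_0^TE\big[\Delta_t^2/\Xi_t\big]\,dt.
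\end{equation}
Let $t\ge1$ and $\sigma=|\alpha-\alpha_0|+|\beta-\beta_0|$. The childless immigrants form a Poisson process of rate $\mu_0e^{-\rho}$, independent of the other points of $N$. Their contribution to the variance of $\Delta_t$ gives
\[
\Var[\Delta_t]\ge\mu_0e^{-\rho}\int_0^1\big(\alpha e^{-\beta v}-\alpha_0e^{-\beta_0v}\big)^2dv
\ge\delta\int_0^1\Big(\log\frac\alpha{\alpha_0}-(\beta-\beta_0)v\Big)^2dv\ge\delta\sigma^2 .
\]
The second step holds because the logarithm is Lipschitz on compact subsets of $(0,\infty)$, and the third because $1$ and $v$ are linearly independent.

The mean value theorem gives $|\Delta_t-(\mu-\mu_0)|\le C\sigma\Xi_t$. It follows that $|\mu-\mu_0|\le|E[\Delta_t]|+C\sigma$, and hence $E[\Delta_t^2]\ge\delta|\theta-\theta_0|^2$. It also follows that $|\Delta_t|\le C|\theta-\theta_0|\,\Xi_t$. By the Cauchy--Schwarz inequality,
\[
\delta|\theta-\theta_0|^4\le E[\Delta_t^2]^2\le E[\Delta_t^2\,\Xi_t]\,E[\Delta_t^2/\Xi_t]\le C|\theta-\theta_0|^2E[\Delta_t^2/\Xi_t].
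\]
Inserting this into (\ref{hell}) and using $T-1\ge T/2$, we obtain [M2].
\end{proof}

\subsection{Proofs of Section \ref{s4}}\label{p4}

\begin{proof}[{\bf Proof of Proposition \ref{conditions}}]
The stated exponents satisfy (\ref{restriction}). Conditions [B0], [B1], [B2], [B4] and [C1] are contained in Propositions \ref{mlemoment} and \ref{KL}. Condition [B3] follows from $g_T\ge\delta I$ and $|\nu_{ab}(\theta)+g_{ab}|\le C|\theta-\theta_0|$. Condition [A2] follows from $y_J(N)=O_*(1)$, since the score is a martingale.

For [A3], note that $E[y_{(i-1,i]}(N^{i,m})]$ is the same for all $i\ge m$, by translation invariance. By Proposition \ref{local}, $E[y_{(i-1,i]}(N)]$ is therefore a Cauchy sequence in $i$. So $g_T$ converges, and its limit is at least $\delta I$.

We turn to [A1]. The proof combines the three-jump Jacobian of \cite{Goda} with the splitting technique of \cite{Nummelin}. There are invertible matrices $M_r$, with $M_j=M_1^j$ for integers $j$, such that $w(v+r)=M_rw(v)$. Thus $(X_u)_{u\ge t}$ is a function of $X_t$ and $N|_{[t,\infty)}$. Replacing $s$ by $\lfloor s\rfloor+1$ and $t$ by $\lfloor t\rfloor$, we may assume that $s<t$ are integers, that $F_1$ is a function of $\eta_1,\dots,\eta_s$, and that $F_2=\Phi(X_t,N|_{[t,\infty)})$ with $|\Phi|\le1$.

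Write $N=N^-+N^+$ with $N^-=\sum_{j\le s}\eta_j$, and correspondingly $X_t=X^-+X^+$. Put
\[
H(x)=E\big[\Phi(x+X^+,N^+|_{[t,\infty)})\big].
\]
If $N^-$ has no point in $[t,\infty)$, then $E[F_2\mid\eta_1,\dots,\eta_s]=H(X^-)$. Therefore
\begin{equation}\label{cov}
|\Cov[F_1,F_2]|\le4P\big[N^-([t,\infty))>0\big]+2E\big[|H(X^-)-H(0)|\big].
\end{equation}
By Lemma \ref{cluster}, the probability here and $E[|X^-|]$ are both at most $Ce^{-\delta(t-s)}$.

Let $k\le t-s$. For $0\le j<k$, the childless immigrants in $[t-j-1,t-j)$ contribute $M_1^j\zeta_j$ to $X^+$. The $\zeta_j$ are i.i.d., and they are independent of the rest of $X^+$ and of $N^+|_{[t,\infty)}$. With positive probability there are exactly three such immigrants, and then $\zeta_j=w(v_1)+w(v_2)+w(v_3)$ with $v_1,v_2,v_3$ independent and uniform on $(0,1)$.

Now $\frac d{dv}w(v)=e^{-\beta_0v}B(1,v,v^2)^\top$, where $B$ is triangular with diagonal entries $-\alpha_0\beta_0$. So the Jacobian of this sum is a non-zero multiple of the Vandermonde determinant of $v_1,v_2,v_3$. By the inverse function theorem, the law of $\zeta_j$ dominates $\pi\,\mathcal U$, where $\pi\in(0,1)$ and $\mathcal U$ is the uniform law on some cube. We may thus draw each $\zeta_j$ from $\mathcal U$ with probability $\pi$, and from a residual law otherwise.

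Except with probability $(1-\pi)^k$, some $\zeta_j$ is drawn from $\mathcal U$. Condition on these choices and on everything but the first such $\zeta_j$. Adding $x$ to $X^+$ amounts to translating $\mathcal U$ by $M_1^{-j}x$, which changes it by at most $C|M_1^{-j}x|$ in total variation. Hence
\[
|H(x)-H(0)|\le2(1-\pi)^k+Ce^{Ck}|x|.
\]
Taking $k=\lfloor\epsilon(t-s)\rfloor$ with a small fixed $\epsilon>0$ and inserting this into (\ref{cov}) proves [A1].
\end{proof}

\end{document}
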